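# The Exact Trace Content of Approximate Probabilistic Bisimulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines which pairs of trace distributions are generated by $\varepsilon$-bisimilar states of labelled Markov chains. Bian and Abate bounded the total variation between such distributions by $1-(1-\varepsilon)^k$ at each fixed horizon $k$. We strengthen their bound to an inequality at every bounded stopping time, valid on arbitrary measurable spaces and without symmetry or measurability assumptions on the relation. We then prove the converse: any two distributions satisfying these inequalities are generated by $\varepsilon$-bisimilar states of a countable chain. If the distributions come from finite chains, a finite chain suffices with tolerance $2\varepsilon-\varepsilon^2$, and this tolerance is optimal for every $\varepsilon$. As applications, we obtain optimal error bounds for all bounded payoffs on infinite traces, and for events whose decision time has a given distribution.

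## 1 Introduction

A probabilistic model is often verified through an abstraction whose transitions resemble its own. The resemblance is certified one step at a time, whereas the specification concerns whole trajectories. One therefore needs to know how much a one-step certificate says about traces.

For the $\varepsilon$-bisimulation of Desharnais, Laviolette and Tracol [2], the basic answer is due to Bian and Abate [1]. The trace distributions $P,Q$ of two $\varepsilon$-bisimilar states, observed for $k$ transitions, are within total variation $1-(1-\varepsilon)^k$. This number cannot be lowered. However, $\varepsilon$-bisimilarity imposes further constraints on $P$ and $Q$, and in this paper we find all of them.

Call a *cut* a finite set of words containing exactly one prefix of each infinite trace, and let $|w|$ be the number of transitions in a word $w$. We prove that $P,Q$ are the trace distributions of $\varepsilon$-bisimilar states of some chain **if and only if**

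$$\sum_{w\in C}\frac{\min\{P(w),Q(w)\}}{(1-\varepsilon)^{|w|}}\ \ge\ 1\qquad\text{for every cut }C. \tag{1}$$

The theorem of [1] is the necessity of (1) for cuts whose words all have the same length.

The chain that we build for the converse is countable, so it is natural to ask whether it can be finite when $P,Q$ come from finite chains. We show that it cannot in general, and we find the exact worst-case loss: $1-\varepsilon$ has to be replaced by $(1-\varepsilon)^2$.

**Related Work.** Haesaert, Soudjani and Abate [3] obtain the finite-horizon bound for relations defined by couplings on Polish spaces. Unbounded properties are treated by Haesaert and Soudjani [4]. Their work gives the bound $\varepsilon\,\mathbb E[N]$ for reachability, where $N$ is the time needed to reach the goal or a state marked as unable to reach it. Spork et al. [5] state this bound for $\varepsilon$-bisimulation and prove it tight. Our Theorem 5 refines both this bound and that of [1]. Continuous time is considered in [6], and the distance induced by $\varepsilon$-bisimulation in [7]. To our knowledge, no converse to these bounds was known.

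Völlering [8] shows that finite-horizon total variation distances describe how long two coupled processes can agree. He also constructs a lower bound on the disagreement time that is independent of one of the processes. Our witnesses (Definition 4) are related, but involve a time that is independent of a third process.

We borrow several standard tools. Following coupled runs for as long as they remain in the relation is the method of [3–5]. Lemma 1 is a max-flow min-cut argument on a tree, as in [9]. Lemma 2 combines splitting [10] with intertwining [11].

**Structure of this article.** Section 2 fixes the models, and Section 3 introduces and interprets condition (1). Section 4 proves the main result, Section 5 treats finite chains, and Section 6 derives error bounds for model checking. The two longer proofs are in the Appendix.

## 2 Preliminaries

Throughout, $0<\varepsilon<1$ and $c:=1-\varepsilon$.

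### 2.1 Labelled Markov Chains

**Definition 1 (LMC).** A labelled Markov chain $(S,\Sigma,\tau,L)$ consists of a measurable space $(S,\Sigma)$, a Markov kernel $\tau$ on it, and a measurable map $L$ from $S$ to a finite alphabet $\mathcal O$. In a countable LMC all sets of states are measurable.

Words are nonempty, and $w=a_0\cdots a_k$ has *depth* $|w|=k$. We write $[w]\subseteq\mathcal O^\omega$ for its cylinder, and $P(w)$ for $P([w])$. The prefix of depth $k$ of an infinite trace $\omega$ is $\omega_{\le k}$.

A *trace law* is a probability measure on $\mathcal O^\omega$ whose first letter is almost surely constant. The trace law $P_x$ of a state $x$ is determined by

$$P_x(a)=\mathbf 1_{L(x)=a},\qquad P_x(aw)=\mathbf 1_{L(x)=a}\int P_y(w)\,\tau(x,\mathrm dy).$$

States of different LMCs are compared in their disjoint union.

### 2.2 Approximate Simulations and Bisimulations

For $R\subseteq S\times S$, let $R(A)=\{y: xRy\text{ for some }x\in A\}$.

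**Definition 2.** A relation $R$ is an *$\varepsilon$-simulation* if $xRy$ implies $L(x)=L(y)$ and

$$\tau(x,A)\le\tau(y,B)+\varepsilon\qquad\text{for all }A,B\in\Sigma\text{ with }R(A)\subseteq B.$$

It is an *$\varepsilon$-bisimulation* if, in addition, it is symmetric and $R(A)\in\Sigma$ for every $A\in\Sigma$. States related by an $\varepsilon$-bisimulation are *$\varepsilon$-bisimilar*.

The second notion is that of [1]. Our bounds need only the first.

We use the following form of Strassen's theorem [12, Theorem 11]. Let $\alpha,\beta$ be Borel probability measures on a compact metric space $X$, and let $K\subseteq X\times X$ be closed and nonempty. If $\alpha(A)\le\beta(K(A))+\varepsilon$ for every open $A$, then some coupling $\pi$ of $\alpha,\beta$ has $\pi(K)\ge1-\varepsilon$. Here $K(A)$ is $\sigma$-compact, hence Borel.

## 3 Approximate Trace Compatibility for LMCs

**Definition 3 (Compatibility).** A *cut* is a finite set of words whose cylinders partition $\mathcal O^\omega$. Trace laws $P,Q$ are *$\varepsilon$-compatible* if they satisfy (1).

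**Definition 4 (Witness).** An *$\varepsilon$-witness* for $P,Q$ is a probability measure $\mu$ on $\mathcal O^\omega$ such that

$$c^{|w|}\mu(w)\le\min\{P(w),Q(w)\}\qquad\text{for every word }w. \tag{2}$$

Taking $|w|=0$ shows that $\mu,P,Q$ share their first letter.

**Lemma 1.** *Two trace laws are $\varepsilon$-compatible if and only if they have an $\varepsilon$-witness.*

*Proof.* Put $g(w)=c^{-|w|}\min\{P(w),Q(w)\}$. Summing $\mu(w)\le g(w)$ over a cut gives (1).

Conversely, let $V(w)$ be the infimum of $\sum_v g(v)$ over all finite partitions of $[w]$ into cylinders $[v]$. Then $V(w)\le g(w)$ and $V(w)\le\sum_aV(wa)$. Moreover, (1) gives $\sum_aV(a)\ge1$. Define

$$\mu(a)=\frac{V(a)}{\sum_{a'}V(a')},\qquad \mu(wa)=\mu(w)\frac{V(wa)}{\sum_{a'}V(wa')},$$

with $0/0=0$. By induction $\mu(w)\le V(w)\le g(w)$. In particular, $\mu(w)=0$ whenever the last denominator vanishes. The values are therefore consistent and extend to a probability measure. ∎

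### 3.1 Interpretation of Compatibility

A cut is the set of prefixes at which a bounded stopping time stops. If $C$ consists of all words of depth $k$, then $\sum_{w\in C}\min\{P(w),Q(w)\}$ is one minus the total variation at horizon $k$. For this cut, (1) is exactly the bound of [1]. The other cuts carry information that neither known bound captures.

**Example.** Take an integer $K\ge1/\varepsilon$. Let both $P$ and $Q$ give probability $c^K$ to the trace $01^\omega$. The remaining mass goes to $0^K2^\omega$ under $P$ and to $0^K3^\omega$ under $Q$.

The total variation is $0$ before horizon $K$ and $1-c^K$ from then on, so the bound of [1] holds at every horizon. An event on which $P,Q$ differ must separate the last two traces, and cannot be decided on them before time $K$. Its expected decision time is thus at least $K(1-c^K)\ge(1-c^K)/\varepsilon$, so the expected-time bound holds too.

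Now consider the cut consisting of $01$ and the words of depth $K$ that do not begin with $01$. It shows that $\varepsilon'$-compatibility requires $\varepsilon'\ge1-c^K$, which tends to $1$ as $K$ grows.

## 4 $\varepsilon$-Bisimulation Induces Trace Compatibility, and Conversely

We now state the main result.

**Theorem 1.** *For trace laws $P,Q$ the following are equivalent.*

* *(a) $P,Q$ are $\varepsilon$-compatible.*
* *(b) $P,Q$ are the trace laws of two states related by an $\varepsilon$-simulation in some LMC.*
* *(c) $P,Q$ are the trace laws of two $\varepsilon$-bisimilar states of some LMC.*
* *(d) $P,Q$ are the trace laws of the same state in two countable LMCs that have the same states and labels, and whose corresponding transition rows are within total variation $\varepsilon$.*

The implication (c)⇒(a) strengthens the main theorem of [1]. The implication (a)⇒(c) shows that no further strengthening in terms of $\varepsilon$ and the two trace laws is possible. Item (d) shows that, at the level of traces, $\varepsilon$-bisimulation amounts to perturbing the rows of a single chain.

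The converse rests on the following lemma. For a stochastic matrix $\nu$ and a finite path $\pi$, let $\nu(\pi)$ be the product of the transition probabilities along $\pi$.

**Lemma 2 (Splitting).** *Let $X$ be a countable labelled set, let $x_0\in X$, and let $\tau_1,\tau_2,\nu$ be stochastic matrices on $X$. Suppose that every path $\pi$ of $k\ge0$ steps from $x_0$ satisfies*

$$c^k\nu(\pi)\le\tau_r(\pi),\qquad r=1,2. \tag{3}$$

*Label $X\times\{0,1,2\}$ through its first coordinate. Then this set carries stochastic matrices $\sigma_1,\sigma_2$ whose corresponding rows are within total variation $\varepsilon$, such that $(x_0,0)$ has under $\sigma_r$ the trace law that $x_0$ has under $\tau_r$.*

*Proof.* Let $h_r(x)$ be the supremum of $c^k\nu(\pi)/\tau_r(\pi)$ over all $k$ and all $k$-step paths $\pi$ from $x_0$ to $x$ with $\nu(\pi)>0$, where $\sup\emptyset=0$. Then $0\le h_r\le1$ and $h_r(x_0)=1$. Extending paths by one step gives

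$$c\,h_r(x)\,\nu(x,y)\le\tau_r(x,y)\,h_r(y). \tag{4}$$

Define distributions on $X\times\{0,1,2\}$ by

$$\Lambda_r(x)=h_r(x)\,\delta_{(x,0)}+(1-h_r(x))\,\delta_{(x,r)},\qquad \nu^0(x)=\sum_y\nu(x,y)\,\delta_{(y,0)},$$

$$\rho_r(x)=\frac{\sum_y\tau_r(x,y)\Lambda_r(y)-c\,h_r(x)\,\nu^0(x)}{1-c\,h_r(x)}.$$

The last is nonnegative by (4) and has mass one. Let the row of $\sigma_r$ at $(x,0)$ be $c\,\nu^0(x)+\varepsilon\rho_r(x)$. For $j=1,2$, let the row of both matrices at $(x,j)$ be $\rho_j(x)$. Corresponding rows are then within total variation $\varepsilon$, and

$$\Lambda_r(x)\sigma_r=c\,h_r(x)\nu^0(x)+(1-c\,h_r(x))\rho_r(x)=\sum_y\tau_r(x,y)\Lambda_r(y).$$

The distribution $\Lambda_r(x)$ is carried by states with the label of $x$. By induction on depth, it gives each word the same probability under $\sigma_r$ as $x$ does under $\tau_r$. Finally, $\Lambda_r(x_0)=\delta_{(x_0,0)}$. ∎

*Proof of Theorem 1.* **(d)⇒(c).** In the disjoint union of the two chains, relate the two copies of each state. This is an $\varepsilon$-bisimulation.

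**(c)⇒(b)** is immediate.

**(b)⇒(a).** The state space need not support couplings, so we work in a simplex. Let $\Delta_k$ be the simplex of distributions on words of depth $k$, evaluated on shorter words by summation. Let $K_k$ be the set of $(p,q)\in\Delta_k^2$ for which some $\mu\in\Delta_k$ satisfies

$$c^{|w|}\mu(w)\le\min\{p(w),q(w)\}\qquad\text{whenever }|w|\le k.$$

As a projection of a polytope, $K_k$ is compact and convex. Let $\Phi_k(x)\in\Delta_k$ be the depth-$k$ marginal of $P_x$. The map $\Phi_k$ is measurable.

Let $R$ be an $\varepsilon$-simulation. We show by induction on $k$ that $xRy$ implies $(\Phi_k(x),\Phi_k(y))\in K_k$. For $k=0$ this holds because $L(x)=L(y)$.

Assume the claim for $k$, and let $xRy$. Let $\alpha,\beta$ be the images of $\tau(x,\cdot),\tau(y,\cdot)$ under $\Phi_k$. For open $A\subseteq\Delta_k$, the induction hypothesis gives

$$R(\Phi_k^{-1}A)\subseteq\Phi_k^{-1}(K_k(A)),$$

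so $\alpha(A)\le\beta(K_k(A))+\varepsilon$. By Strassen's theorem, some coupling $\pi$ of $\alpha,\beta$ has $\pi(K_k)\ge c$. The barycentre $(\bar p,\bar q)$ of $\pi(\cdot\mid K_k)$ lies in $K_k$. Let $\bar\mu$ certify this, and put $a=L(x)=L(y)$. For $|w|\le k$,

$$P_x(aw)=\int p(w)\,\pi(\mathrm dp,\mathrm dq)\ge c\,\bar p(w)\ge c^{|w|+1}\bar\mu(w),$$

and likewise for $P_y$. Hence $\mu(aw):=\bar\mu(w)$ certifies the claim for $k+1$.

Given a cut, apply the claim with $k$ its largest depth and sum over the cut. This gives (1).

**(a)⇒(d).** Let $\mu$ be a witness, and let $x_0$ be the common first letter. Let $X$ be the set of all words, each labelled by its last letter. Put

$$\tau_1(w,wa)=\frac{P(wa)}{P(w)},\qquad\tau_2(w,wa)=\frac{Q(wa)}{Q(w)},\qquad\nu(w,wa)=\frac{\mu(wa)}{\mu(w)},$$

choosing a row arbitrarily if its denominator vanishes. Then (3) follows from (2), and Lemma 2 gives (d). ∎

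## 5 The Converse for Finite-State LMCs

Call a trace law *finite-state* if it belongs to a state of a finite LMC. The proof above unfolds even such laws into an infinite tree. The next two theorems determine the cost of avoiding this.

**Theorem 2.** *Any two $\varepsilon$-compatible finite-state trace laws are the trace laws of two $(2\varepsilon-\varepsilon^2)$-bisimilar states of a finite LMC.*

**Theorem 3.** *For every $\varepsilon\in(0,1)$ and $0\le\varepsilon'<2\varepsilon-\varepsilon^2$, there are $\varepsilon$-compatible finite-state trace laws over four letters that are not the trace laws of $\varepsilon'$-bisimilar states of any finite LMC.*

The proofs are in Appendices A and B. Informally, (2) gives each of $P,Q$ a budget of $\log(1/c)$ per step for following the witness. An infinite model can alternate ever longer phases in which only one side pays. A finite model may have to charge the whole cost to one side, which doubles the rate and replaces $c$ by $c^2$.

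Together, Theorems 1 and 2 give a finite certificate in each direction for two states of a finite LMC. If their laws are not $\varepsilon$-compatible, a single cut rules out all $\varepsilon$-bisimilar realisations. If they are, there is a finite $(2\varepsilon-\varepsilon^2)$-bisimilar realisation.

## 6 Application to Model Checking of Unbounded Properties

By Theorem 1, an optimal bound for $\varepsilon$-compatible laws is an optimal bound for $\varepsilon$-bisimilar states. One may think of $P$ as the law of an abstraction and of $Q$ as that of the concrete model.

For a bounded measurable payoff $F:\mathcal O^\omega\to\mathbb R$, let $F^+(w)$ and $F^-(w)$ be its supremum and infimum on $[w]$. For a bounded function $G$ on words, put

$$\langle G\rangle_\mu=\varepsilon\sum_wc^{|w|}\mu(w)\,G(w).$$

**Theorem 4.** *For every trace law $P$ and every bounded measurable $F$,*

$$\sup_Q\mathbb E_QF=\sup_\mu\,\langle F^+\rangle_\mu,$$

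*where $Q$ ranges over the laws $\varepsilon$-compatible with $P$, and $\mu$ over the laws with $c^{|w|}\mu(w)\le P(w)$ for all $w$. Moreover, over all $\varepsilon$-compatible pairs,*

$$\sup_{P,Q}\,(\mathbb E_QF-\mathbb E_PF)=\sup_{\omega}\ \varepsilon\sum_{k\ge0}c^k\,(F^+-F^-)(\omega_{\le k}).$$

*Proof.* Let $\mu$ be a witness for $P,Q$, and put $f_k(\omega)=F^+(\omega_{\le k})$. Then $F\le f_0-\sum_{k\ge1}(f_{k-1}-f_k)$. Each difference is nonnegative and depends only on $\omega_{\le k}$, so (2) gives

$$\mathbb E_QF\le\mathbb E_\mu\Big[f_0-\sum_{k\ge1}c^k(f_{k-1}-f_k)\Big]=\langle F^+\rangle_\mu.$$

In the same way $\mathbb E_PF\ge\langle F^-\rangle_\mu$. Therefore

$$\mathbb E_QF-\mathbb E_PF\le\langle F^+-F^-\rangle_\mu. \tag{5}$$

This proves both upper bounds.

For the lower bounds, take a trace law $\mu$ and points $\xi_w\in[w]$, and define the trace law

$$\mu^\xi=\varepsilon\sum_wc^{|w|}\mu(w)\,\delta_{\xi_w}. \tag{6}$$

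The terms in which $w$ extends $v$ show that $\mu^\xi(v)\ge c^{|v|}\mu(v)$. For the first identity, take $Q=\mu^\xi$ with each $\xi_w$ nearly maximising $F$ on $[w]$. For the second, take $\mu=\delta_\omega$, and obtain $Q$ and $P$ from nearly maximising and nearly minimising points. ∎

The *decision time* $T(\omega)$ of an event $A$ is the least $k$ such that $[\omega_{\le k}]$ is contained in $A$ or disjoint from it, or $\infty$ if there is none.

**Theorem 5.** *If $P,Q$ are $\varepsilon$-compatible and a measurable event $A$ has decision time $T$, then*

$$|P(A)-Q(A)|\le\varepsilon\sum_{k\ge0}\ \min_{0\le j\le k}\ (1-\varepsilon)^{k-j}\,P(T>j). \tag{7}$$

*For every distribution on $\{1,2,\dots,\infty\}$, equality holds for some $\varepsilon$-compatible pair and some event whose decision time has that distribution under $P$.*

*Proof.* Let $\mu$ be a witness. Applying (5) to $F=\pm\mathbf 1_A$ bounds the left side by $\varepsilon\sum_kc^k\mu(T>k)$. For $j\le k$, the event $\{T>j\}$ depends only on $\omega_{\le j}$, so

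$$\mu(T>k)\le\mu(T>j)\le c^{-j}P(T>j).$$

This gives (7).

For equality, let $p_k$ be the prescribed value of $P(T>k)$, so that $p_0=1$. Put $q_k=\min_{j\le k}c^{-j}p_j$. Let $A$ be the event that a nonzero letter occurs and the first such letter is $1$.

Let $P$ give mass $p_{k-1}-p_k$ to $0^k2^\omega$ for each $k\ge1$, and the remaining mass to $0^\omega$. Define $\mu$ in the same way from $(q_k)$. We have $c^kq_k\le p_k$. Also $c^k(q_{k-1}-q_k)\le p_{k-1}-p_k$, because either the left side is zero or $c^kq_k=p_k$, while $c^kq_{k-1}\le p_{k-1}$. Hence $c^{|w|}\mu(w)\le P(w)$ for all $w$.

Take $Q=\mu^\xi$ in (6) with $\xi_w=w1^\omega$. Then $P(A)=0$ and $Q(A)=\varepsilon\sum_kc^kq_k$. ∎

Choosing $j=k$ in every term of (7) gives $\varepsilon\,\mathbb E_PT$, which recovers the bound of [4,5]. If $T\le K$, choosing $j=0$ for $k<K$ gives $1-c^K$, the bound of [1].

The new bound can be informative when neither of these is. Let $\varepsilon=0.01$, and let $T$ be $1$ or $1000$ with equal probability. The two earlier expressions exceed $5$ and $0.9999$ respectively, whereas (7) gives $\varepsilon+\frac12(1-c^{999})<0.51$.

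## 7 Conclusions and Extensions

The cut inequalities (1) express everything that $\varepsilon$-bisimilarity implies about a pair of trace laws. They are also complete within finite models at tolerance $2\varepsilon-\varepsilon^2$, and at no smaller tolerance in general.

Two questions remain open here. We do not bound the size of the model in Theorem 2. Nor do we know whether the least $\varepsilon$ for which two given finite-state laws are compatible can be computed to arbitrary precision.

## Appendix A: Proof of Theorem 2

Let $P,Q$ be the laws of states $s_1,s_2$ of an LMC with finite state set $S$, and let $\mu$ be an $\varepsilon$-witness. Put $b=c^2$ and $\lambda=\log(1/c)$. We shall build a finite instance of Lemma 2 with $b$ in place of $c$. This suffices, because $1-b=2\varepsilon-\varepsilon^2$.

### A.1 The pair graph

Let $M_w(i,i')$ be the probability that the chain started at $i$ emits $w$ and is in $i'$ at time $|w|$. The *pair graph* has as vertices the pairs $(i,j)$ with $L(i)=L(j)$. It has an edge $(i,j)\to(i',j')$ whenever $\tau(i,i')\tau(j,j')>0$. Put $p_0=(s_1,s_2)$.

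For vertices $p=(i,j)$ and $q=(i',j')$, define

$$m_w(p,q)=\min\{M_w(i,i'),M_w(j,j')\},\qquad o_n(p,q)=\sum_{|w|=n}m_w(p,q).$$

If $u$ ends with the first letter of $v$, write $u\circ v$ for their concatenation with this letter merged. Then $m_{u\circ v}(p,q')\ge m_u(p,q)\,m_v(q,q')$, and so

$$o_{n+n'}(p,q')\ge o_n(p,q)\,o_{n'}(q,q').$$

Also, $o_n(p,q)>0$ exactly when there is an $n$-step path from $p$ to $q$.

Call $p$ a *loop pair* if $o_n(p,p)\ge b^n$ for some $n\ge1$. Call a vertex *good* if it can reach a loop pair in zero or more steps, and *bad* otherwise. Successors of bad vertices are bad.

There is a constant $C$ such that, for bad $p,q$ in the same strongly connected component,

$$o_n(p,q)\le Cb^n\qquad(n\ge0). \tag{8}$$

Indeed, fix an $r$-step path from $q$ to $p$. For $n\ge1$ we have $o_n(p,q)\,o_r(q,p)\le o_{n+r}(p,p)<b^n$, and $o_0\le1$.

**Lemma 3.** *For $\mu$-almost every $\omega$,*

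$$\sup_{t\ge0,\ q\text{ good}}\ \frac{m_{\omega_{\le t}}(p_0,q)}{b^t\,\mu(\omega_{\le t})}=\infty.$$

*Proof.* Almost surely, every prefix of $\omega$ has positive measure. For $t\le t'$, write $\omega_{t..t'}$ for the factor $\omega_t\cdots\omega_{t'}$, and define the cost

$$\gamma_{t,t'}(i,i')=\log\frac{\mu(\omega_{\le t'})}{\mu(\omega_{\le t})\,M_{\omega_{t..t'}}(i,i')}\in(-\infty,\infty].$$

For any function $f\ge0$ on words of depth $t'-t$, summing over prefixes gives

$$\mathbb E_\mu\Big[f(\omega_{t..t'})\,\frac{\mu(\omega_{\le t})}{\mu(\omega_{\le t'})}\Big]\le\sum_vf(v).$$

Apply this to $f(v)=M_v(i,i')$, whose sum is at most $1$, and to $f(v)=m_v(p,q)/b^{|v|}$ with $p,q$ as in (8). Use Markov's inequality at level $N^4$, a union bound over the $O(N^2)$ choices with $t\le t'\le N$, and the Borel–Cantelli lemma. Almost surely, for all large $N$ and all $t\le t'\le N$,

$$\gamma_{t,t'}(i,i')\ge-O(\log N)\quad\text{for all }i,i', \tag{9}$$

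$$\max\{\gamma_{t,t'}(i,i'),\gamma_{t,t'}(j,j')\}\ge2\lambda(t'-t)-O(\log N). \tag{10}$$

Here (10) holds when $(i,j)$ and $(i',j')$ lie in the same bad component. By (9), it also holds whenever $t'-t=1$.

Fix such an $\omega$, and suppose that the supremum in the lemma is finite. Then (10) holds in a third case: $t=0$, $(i,j)=p_0$ and $(i',j')$ is good. Implied constants may now depend on $\omega$, but not on $N$.

An $N$-step path from $p_0$ consists of an initial good part, possibly empty, followed by parts in distinct bad components, all joined by single edges. It can therefore be cut at times $0=t_0<\dots<t_d=N$, with $d\le2|S|^2$, so that each piece falls under one of the three cases of (10). Call these times, together with the vertices $(i_r,j_r)$ visited at them, its *skeleton*. There are $N^{O(1)}$ skeletons.

For a skeleton, put

$$\ell_r=t_r-t_{r-1},\qquad x_r=\gamma_{t_{r-1},t_r}(i_{r-1},i_r),\qquad y_r=\gamma_{t_{r-1},t_r}(j_{r-1},j_r).$$

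By (9) and (10),

$$x_r+y_r\ge2\lambda\ell_r-O(\log N). \tag{11}$$

Let $X_t=\log(\mu(\omega_{\le t})/P(\omega_{\le t}))$, and define $Y_t$ likewise from $Q$. By (2), $X_t,Y_t\le\lambda t$.

The product $P(\omega_{\le N})Q(\omega_{\le N})$ is the total weight of the paths from $p_0$ labelled $\omega_{\le N}$, an edge having weight $\tau(i,i')\tau(j,j')$. The paths with a given skeleton have total weight at most

$$\mu(\omega_{\le N})^2\exp\Big(-\sum_r(x_r+y_r)\Big).$$

Hence some skeleton satisfies

$$\sum_{r=1}^d(x_r+y_r)\le X_N+Y_N+O(\log N)\le2\lambda N+O(\log N). \tag{12}$$

Summing (11) and comparing with (12) gives $X_N,Y_N\ge\lambda N-O(\log N)$. As this holds for all large $N$, we have $X_t,Y_t\ge\lambda t-O(\log N)$ uniformly in $t\le N$.

Keep the skeleton in (12). Prescribing intermediate states can only lower the probability of a word, so

$$x_1+\dots+x_r\ge X_{t_r}\ge\lambda t_r-O(\log N),$$

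and likewise for $y_1+\dots+y_r$. On the other hand, subtracting (11) for the later pieces from (12) shows that these two partial sums total at most $2\lambda t_r+O(\log N)$. Each therefore equals $\lambda t_r+O(\log N)$.

It follows that $x_r$ and $y_r$ both equal $\lambda\ell_r+O(\log N)$. Now (10) forces $\ell_r=O(\log N)$ for every $r$. Since $d$ is bounded, $N=O(\log N)$, a contradiction. ∎

### A.2 Blocks

A *block* $e$ consists of:

* a source vertex;
* a finite prefix-free set $W_e$ of words of positive depth;
* a probability distribution $\beta_e$ with support $W_e$;
* a target loop pair for each word of $W_e$.

For a word $v$, let $\beta_e(v)$ be the total mass of the words of $W_e$ that have $v$ as a prefix.

**Loop blocks.** Loop pairs exist by Lemma 3. For each loop pair $p=(i,j)$, fix $n_p\ge1$ with $o_{n_p}(p,p)\ge b^{n_p}$, and let $n_*=\max_pn_p$. The block of $p$ has $p$ as its source and as the target of every word. Its distribution is $\beta_p(w)=m_w(p,p)/o_{n_p}(p,p)$, on words of depth $n_p$. For $w\in W_p$ and for prefixes $v$ of such words,

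$$b^{|w|}\beta_p(w)\le m_w(p,p),\qquad b^{|v|}\beta_p(v)\le b^{-n_*}\min\{P_i(v),P_j(v)\}. \tag{13}$$

The second inequality follows by summing the first over the extensions of $v$.

**The initial block.** For each good $q$, fix a loop pair $\bar q$ and a word $z_q$ with $m_{z_q}(q,\bar q)>0$. Let $\delta$ be the least of these positive numbers. Call a word $u$ *ready* if $|u|\ge1$, $\mu(u)>0$ and, for some good $q$,

$$c\,\delta\,b^{n_*}\,m_u(p_0,q)\ge b^{|u|}\mu(u).$$

By Lemma 3, almost every trace has a ready prefix. So there is a finite prefix-free set $U$ of ready words with $\mu(U):=\sum_{u\in U}\mu(u)\ge c$. For each $u\in U$, choose a corresponding $q$ and put $\hat u=u\circ z_q$.

The initial block, indexed by $0$, has source $p_0$ and words $\hat u$, with $\beta_0(\hat u)=\mu(u)/\mu(U)$ and target $\bar q$. It satisfies

$$b^{|\hat u|}\beta_0(\hat u)\le b^{|u|}\mu(u)/c\le b^{n_*}m_{\hat u}(p_0,\bar q). \tag{14}$$

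Moreover, every prefix $v$ of one of its words satisfies

$$b^{|v|}\beta_0(v)\le\min\{P(v),Q(v)\}. \tag{15}$$

To check (15), distinguish three cases.

* If $|v|=0$, both sides are $1$.
* If $|v|\ge1$ and $v$ is a prefix of some $u\in U$, the left side is at most $b^{|v|}\mu(v)/c\le c^{|v|}\mu(v)$, and (2) applies.
* Otherwise $v$ lies between some $u$ and $\hat u$. The left side is at most $b^{|u|}\mu(u)/c$, which by (14) is at most $m_{\hat u}(p_0,\bar q)\le\min\{P(v),Q(v)\}$.

### A.3 The finite model

For each block $e$, let $T_e$ be the tree of proper prefixes of words in $W_e$, each node labelled by its last letter. Its root is the one-letter word given by the label of the source. Let $X$ be the disjoint union of $S$ and these trees, and let $x_0$ be the root of $T_0$.

On $S$, let $\tau_1,\tau_2,\nu$ all equal $\tau$. Now take $v\in T_e$ and $r\in\{1,2\}$, and let $i$ be the $r$-th component of the source of $e$. By (13) and (15), $P_i(v)>0$. For each letter $a$, define transitions from $v$ as follows.

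* If $va\in T_e$, then $\tau_r$ moves to $va$ with probability $P_i(va)/P_i(v)$.
* Otherwise, $\tau_r$ moves to each $i'\in S$ with probability $M_{va}(i,i')/P_i(v)$, with one exception. If $va\in W_e$ has target $p$ and $i'$ is the $r$-th component of $p$, this probability goes to the root of $T_p$ instead.
* With probability $\beta_e(va)/\beta_e(v)$, the matrix $\nu$ moves to $va$ if $va\in T_e$, and to the root of $T_p$ if $va\in W_e$ has target $p$.

Under $\tau_r$, the trace law of the node $v$ is $P_i$ conditioned on $[v]$, with the first $|v|$ letters deleted. Indeed, these laws, together with the original laws on $S$, satisfy the recursion of Section 2.1, which determines trace laws. The exceptional redirection does not affect this recursion, since the law assigned to the root of $T_p$ is $P_{i'}$. In particular, $x_0$ has law $P$ under $\tau_1$ and law $Q$ under $\tau_2$.

Finally, consider a $k$-step path $\pi$ from $x_0$ with $\nu(\pi)>0$. It consists of complete traversals of blocks followed by a partial traversal, possibly of length zero. A complete traversal of $e$ along $w$ has $\nu$-probability $\beta_e(w)$, and $\tau_r$-probability at least $m_w(\text{source},\text{target})$. A partial traversal to $v$ has $\nu$-probability $\beta_e(v)$ and $\tau_r$-probability $P_i(v)$.

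If $\pi$ stays in $T_0$, then (15) gives $b^k\nu(\pi)\le\tau_r(\pi)$. Otherwise, (13) and (14) bound the ratio $b^k\nu(\pi)/\tau_r(\pi)$ by a product of factors: $b^{n_*}$ for the initial block, $1$ for each complete loop block, and $b^{-n_*}$ for the partial traversal. This product is $1$.

Thus (3) holds with $b$ in place of $c$. Lemma 2 and the implication (d)⇒(c) now give the required finite LMC. ∎

## Appendix B: Proof of Theorem 3

Put $c'=1-\varepsilon'$, so that $c'>c^2$. Choose $\theta\in(c^2,c')$. Then choose $\delta\in(0,1)$ and an integer $J\ge1$ with

$$(1-\delta)\,\theta^{1/2+\delta}>c,\qquad(1+\delta)^{1-J}\le\delta.$$

**The chains.** The *base chain* has states $u_0,u_1$ labelled $0,1$, and states $v_1,\dots,v_{2J}$ labelled alternately $0,1,0,1,\dots$. It starts in $u_0$, and $v_{2J}$ is absorbing. Every other state has a self-loop of probability $1-\delta$, and divides the remaining probability equally among its outgoing edges in the list

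$$u_0\to u_1,\qquad u_1\to u_0,\qquad u_1\to v_1,\qquad v_j\to v_{j+1}.$$

We derive two chains from it. In chain $1$ the states $v_j$ labelled $0$ are *exempt*, and in chain $2$ those labelled $1$ are exempt. At each non-exempt state of chain $r$, multiply all outgoing probabilities by $\theta$, and send the missing mass to an absorbing state with a new label $\bot_r$. Let $P^\circ,Q^\circ$ be the resulting trace laws.

Finally, prepend to all three chains a deterministic path of $D$ states labelled $0$, with $D$ chosen below. Let $H$ be the resulting law of the base chain, and $P,Q$ those of chains $1,2$.

**The laws are $\varepsilon$-compatible.** Let $\ell_j=\lceil(1+\delta)^j\rceil$ and $B_j=\ell_1+\dots+\ell_j$, and consider

$$\omega=0^{\ell_1}1^{\ell_1}\,0^{\ell_2}1^{\ell_2}\cdots.$$

Call $0^{\ell_j}1^{\ell_j}$ its $j$-th round. Every prefix of $\omega$ has positive probability under $P^\circ$ and $Q^\circ$.

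Suppose that $\omega_{\le n}$ ends in round $j>J$. Generate it by staying in $\{u_0,u_1\}$ for the first $j-J$ rounds, and then using $v_1,v_2,\dots$, one state for each run of equal letters. This path changes state $O(\log n)$ times, each time with base probability at least $\delta/2$.

In either chain, the path visits non-exempt states at most $B_j+B_{j-J}$ times. Since $n\ge2B_{j-1}$ and

$$\lim_{j\to\infty}\frac{B_j+B_{j-J}}{2B_{j-1}}=\frac{(1+\delta)+(1+\delta)^{1-J}}2\le\frac12+\delta,$$

we obtain

$$\liminf_n\ \min\{P^\circ(\omega_{\le n}),Q^\circ(\omega_{\le n})\}^{1/n}\ge(1-\delta)\theta^{1/2+\delta}>c.$$

Hence there is $\kappa>0$ such that this minimum is at least $\kappa c^n$ for all $n$. Choose $D$ with $c^D\le\kappa$. The point mass at $0^D\omega$ is then an $\varepsilon$-witness for $P,Q$.

**There is no finite realisation.** Suppose that $P,Q$ are the laws of states related by an $\varepsilon'$-bisimulation $R$ in a finite LMC. For each $(x,y)\in R$, Strassen's theorem gives a coupling $\pi_{xy}$ of the two transition rows with $\pi_{xy}(R)\ge c'$.

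The rows $\pi_{xy}(\cdot\mid R)$ define a finite LMC on $R$, in which a pair carries the common label of its components. Since $c'\pi_{xy}(\cdot\mid R)\le\pi_{xy}$, induction on depth shows that the law of $(x,y)$ satisfies (2) for $P_x,P_y$, with $c'$ in place of $c$. Thus there is a *finite-state* law $\mu$ with

$$c'^{\,|w|}\mu(w)\le\min\{P(w),Q(w)\}\qquad\text{for all }w.$$

As $\bot_1\ne\bot_2$, this law is carried by $\{0,1\}^\omega$.

Let $E_n$ be the set of binary words of depth $n$ in which at least one of the two letters has no run longer than $\sqrt n$. Suppose that $w\in E_n$ has no such run of $0$'s. Any path of chain $1$ emitting $w$ then spends at most $J\sqrt n$ steps in exempt states, so $P(w)\le\theta^{\,n-D-J\sqrt n}H(w)$. If instead $w$ has no such run of $1$'s, the same bound holds for $Q(w)$. Therefore

$$\mu(E_n)\le c'^{-n}\,\theta^{\,n-D-J\sqrt n}\longrightarrow0, \tag{16}$$

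because $\theta<c'$.

On the other hand, a binary word of depth $n$ outside $E_n$ contains a run longer than $\sqrt n$ that is followed by a different letter. During such a run, the finite chain generating $\mu$ visits only states from which a different label is reachable. From all these states, the label changes within a bounded number of steps with probability bounded away from zero.

Consequently there are constants $C_0$ and $\rho<1$ such that a run of this kind starts at any given position with probability at most $C_0\rho^{\sqrt n}$. A union bound gives

$$1-\mu(E_n)\le(n+1)\,C_0\,\rho^{\sqrt n}\longrightarrow0,$$

which contradicts (16). ∎
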